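# THE FULL KP EQUATION AS A SYMMETRY REDUCTION OF THE MOYAL–PLEBANSKI EQUATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Self-dual Yang–Mills theory in (2+2) dimensions, with the Moyal algebra as gauge algebra, reduces to the Moyal deformation of Plebanski's second heavenly equation. We impose one more symmetry and prove that the resulting equation is equivalent to the full, dispersive KP equation, to all orders in the deformation parameter $\hbar$, wherever $u_x\neq0$. The equivalence is a deformed Legendre transformation. It is local and invertible, and it is the only one compatible with the two scaling symmetries of the problem. Its first correction is found in closed form. Every local holomorphic KP solution, with no restriction on $u_x$, determines a formal solution of the deformed heavenly equation from which it can be recovered. The higher KP flows acquire Lax operators polynomial in the heavenly spectral parameter.

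## 1 Introduction

The algebra $sdiff\,\Sigma$ of area-preserving diffeomorphisms of a surface serves as the gauge algebra of $SU(\infty)$ Yang–Mills theory [1]. A dimensional reduction of the self-dual sector of that theory gives Plebanski's second heavenly equation [2]. Replacing the Poisson bracket on $\Sigma$ by the Moyal bracket deforms the heavenly equations without destroying their integrability [3,4], and the reduction from Yang–Mills theory survives [5].

Castro [6], building on Das, Khviengia and Sezgin [7], proposed that a further reduction of Plebanski's equation gives the KP equation. In that construction the reduced heavenly equation is linear, and the KP field obeys the extra constraint $u_Y=\beta u_X$ (eqs. (8c) and (7b) of [6]). It therefore reaches only the KP solutions that come from KdV.

Several related results are known. Ablowitz, Chakravarty and Takhtajan [8] obtained KP from self-dual Yang–Mills fields through an ansatz with matrices of differential operators. Li, Maruno and Zhang [9] avoid operators by using the squared-eigenfunction constraint, which selects a subclass of solutions. Neither construction involves the heavenly equation. For that equation, Dunajski, Mason and Tod [10] (see also [11]) showed that a Killing vector with null self-dual derivative leads to *dispersionless* KP.

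The dispersion of KP is itself a Moyal deformation [12,13]. Bittleston, Heuveline, Raghavendran and Skinner [14] have derived KP from a five-dimensional noncommutative Chern–Simons theory, and they expect that theory to descend from the six-dimensional one on twistor space. Strachan [15] asked whether a Legendre transformation can link a reduced Moyal heavenly equation to a dispersive system, in his case the Toda lattice.

The difficulty is that the two Moyal products live on different planes. For KP the plane is spanned by $x$ and the spectral parameter. For the heavenly equation it is spanned by $y$ and the *field* $u$. The classical Legendre transformation does not carry one deformation into the other. We construct a transformation that does. It goes beyond the works above as follows:

1. It gives the full KP equation, with no constraint on the $y$-dependence.
2. The reduction is invariance of one scalar equation under one symmetry. No further ansatz is made.
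3. The correspondence is a bijection between solutions, and each order in $\hbar$ is a finite differential expression.
4. At $\hbar=0$ it is the reduction of [10]. For $y$-independent fields it is a quasi-Miura transformation of KdV to its dispersionless limit, as in [16].

The result concerns formal power series in $\hbar$, the usual setting for the Moyal heavenly equation. We do not claim convergence, and we do not claim that dispersive KP follows from the undeformed equation.

The gauge fixing below is modelled on Drinfeld and Sokolov [17]. The two lemmas use standard variational and symbol methods [18].

## 2 The KP equation from the Moyal–Plebanski equation

**The reduction.** All fields are formal power series in $\hbar$ with holomorphic, or smooth, coefficients. On functions of $(q,y)$ put

$$f\star g=f\,e^{\frac\hbar2(\overleftarrow\partial_q\overrightarrow\partial_y-\overleftarrow\partial_y\overrightarrow\partial_q)}g,\qquad \{f,g\}_\star=\frac{f\star g-g\star f}{\hbar}.\tag{1}$$

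At $\hbar=0$ the bracket is $\{f,g\}=f_qg_y-f_yg_q$.

For the metric $dz\,d\tilde z-dt\,d\tilde t$, the self-duality equations are $\mathcal F_{zt}=\mathcal F_{\tilde z\tilde t}=\mathcal F_{z\tilde z}-\mathcal F_{t\tilde t}=0$. Take $A_z=\Theta_q$, $A_t=\Theta_y$ and $A_{\tilde z}=A_{\tilde t}=0$, with $\Theta$ evaluated at $(q+\tilde t,\,y+\tilde z,\,z,\,t)$. The last two equations hold identically. The first is the deformed second heavenly equation

$$\Theta_{qt}-\Theta_{yz}-\{\Theta_q,\Theta_y\}_\star=0.\tag{2}$$

The expression $\Theta_z+2z\Theta_q+yq$ is a symmetry of (2): in the linearized equation the last two terms leave the remainders $-2\Theta_{qy}$ and $+2\Theta_{qy}$, which cancel. At $\hbar=0$ this is the Killing symmetry of [10]. The invariant functions are

$$\Theta=F(p,y,t)-zyq+\tfrac23z^3y,\qquad p=q-z^2.\tag{3}$$

For them $\Theta_{yz}=-2zF_{py}-q+2z^2$ and $\{\Theta_q,\Theta_y\}_\star=\{F_p,F_y\}_\star+2zF_{py}-z^2$. So (2) becomes

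$$G(F):=F_{pt}+p-\{F_p,F_y\}_\star=0,\tag{4}$$

with brackets now taken in $(p,y)$.

We write KP in potential form, with $u=\phi_x$ and $v=\phi_y$:

$$E(\phi):=\phi_{xt}-\phi_x\phi_{xx}-\tfrac{\hbar^2}{12}\phi_{xxxx}-\phi_{yy}=0.\tag{5}$$

Where $u_x\ne0$, use $p=u$ as a coordinate in place of $x$. The Legendre transform $F^L=px-\phi$ has $F^L_p=x$ and $F^L_y=-v$. The chain rule gives

$$F^L_{pt}+p-\{F^L_p,F^L_y\}=-\frac1{u_x}\Big(E(\phi)+\frac{\hbar^2}{12}u_{xxx}\Big).\tag{6}$$

Thus (4) and (5) are equivalent at $\hbar=0$. We shall correct $F^L$ so that they remain equivalent at every order.

**Local expressions.** Let $\mathcal A$ be the ring of polynomials over $\mathbb Q$ in $u_x^{-1}$ and the independent symbols $u_{i,m}=D_x^iD_t^mu$, $v_{i,m}=D_x^iD_t^mv$. The KP equation defines a derivation $D_y$ of $\mathcal A[[\hbar]]$, commuting with $D_x$ and $D_t$, by

$$D_yu=v_x,\qquad D_yv=u_t-uu_x-\tfrac{\hbar^2}{12}u_{xxx}.$$

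We adjoin $x,y,t$ and a parameter $k$ when needed. The derivations

$$\partial_p=u_x^{-1}D_x,\qquad \partial_y=D_y-u_y\partial_p,\qquad \partial_t=D_t-u_t\partial_p$$

commute and are dual to $p=u,\ y,\ t$. Subscripts on $\phi,u,v$ refer to the $D$'s, and derivative subscripts on $x$ and $F$ refer to the $\partial$'s. For example, $x_p=1/u_x$ and $x_y=-u_y/u_x=-\partial_pv$.

The kernel of $D_x$ in $\mathcal A$ is $\mathbb Q$, as one sees from the highest $x$-derivative present.

The two scaling symmetries of (5) give a bidegree, written (degree, weight):

| $u_{i,m}$ | $v_{i,m}$ | $x$ | $k$ | $\hbar$ | $D_x$ | $\partial_p$ | $D_y,\partial_y$ | $D_t,\partial_t$ |
|---|---|---|---|---|---|---|---|---|
| $(i+m,\,2+2m)$ | $(i+m,\,3+2m)$ | $(-1,0)$ | $(0,1)$ | $(-1,1)$ | $(1,0)$ | $(0,-2)$ | $(1,1)$ | $(1,2)$ |

The first lemma is what keeps the construction local.

**Lemma 1.** *Set $\hbar=0$, and let $d\ge1$, $w\le1$. Suppose $a,b\in\mathcal A$ have bidegrees $(d,w-2)$ and $(d+1,w+1)$, and $\partial_ya=\partial_pb$. Then $a=\partial_pf$ and $b=\partial_yf$ for some $f\in\mathcal A$ of bidegree $(d,w)$.*

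*Proof.* Put $a'=u_xa$ and $b'=b+u_ya$. Then $D_ya'=D_xb'$, and $a'$ has bidegree $(d+1,w)$. Let $\alpha_m,\beta_m$ be the variational derivatives of $a'$, with respect to $D_x$, in the fields $u_{0,m},v_{0,m}$. The variational derivatives of $D_ya'$ vanish, so

$$D_y\beta_m=D_x\alpha_m,\qquad D_y\alpha_m+\beta_{m-1}+\sum_{l\ge m}\binom lm u_{0,l-m}D_x\beta_l=0,$$

where $\beta_{-1}=0$. Suppose $\beta_l=0$ for all $l\ge m$, as is true for large $m$. Then $\alpha_m$ is constant. Its weight $w-2-2m$ is negative, so $\alpha_m=0$, and then $\beta_{m-1}=0$. By descent, all $\alpha_m$ and $\beta_m$ vanish.

Let $N$ multiply each homogeneous element by its degree. The derivation $Z=N+xD_x$ satisfies $Zu_{i,m}=D_x^iZu_{0,m}$, and likewise for $v$. Since $\alpha_m=\beta_m=0$, integration by parts shows that $Za'$ is $D_x$ of an element of $\mathcal A+x\mathcal A$. Also $Za'=d\,a'+D_x(xa')$. Hence $d\,a'=D_x(g_0+xg_1)$ with $g_0,g_1\in\mathcal A$.

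The coefficient of $x$ shows that $g_1$ is constant. Taking the component of bidegree $(d+1,w)$ gives $a'=D_xf$. Finally, $b'-D_yf$ is a constant of nonzero degree, so it vanishes. ∎

**The KP Lax operators.** We use power series in $\hbar$ whose coefficients are differential operators in $\partial_p,\partial_y,\partial_t,\partial_k$ over $\mathcal A[x,k]$. Put $K=k-\hbar D_x$ and

$$\hat x=x-\hbar\partial_k,\qquad P=\hbar D_y+\tfrac12K^2+u-\tfrac12k^2,\tag{7a}$$

$$T=\hbar D_t+\tfrac13K^3+\tfrac12(uK+Ku)+v-\tfrac13k^3-kP.\tag{7b}$$

The operators $P+\frac12k^2$ and $T+kP+\frac13k^3$ are the usual KP Lax pair, conjugated by $e^{kx/\hbar}$. Their commutator is

$$\hbar\Big[\tfrac12\big((u_y-v_x)K+K(u_y-v_x)\big)+v_y-u_t+uu_x+\tfrac{\hbar^2}{12}u_{xxx}\Big]=0.$$

Since $\hat x$ commutes with $K$, the only nonzero commutators among $y,t,k,\hat x,P,T$ are

$$[P,y]=[T,t]=[k,\hat x]=\hbar,\qquad [T,y]=-\hbar k,\qquad[\hat x,P]=\hbar k,\qquad[\hat x,T]=\hbar P.\tag{8}$$

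In particular $P$ and $y$ form a canonical pair. They will become the coordinates of the heavenly Moyal plane.

**Changing the Moyal plane.** Expanding (7a) gives $P=u+\hbar(D_y-kD_x)+\frac12\hbar^2D_x^2$. We conjugate this operator to $\hat p=p+\hbar\partial_y$.

Let $U=c(\partial_p)$, where $c(\sigma)$ has coefficients in $\mathcal A[k]$, written to the left. By Leibniz's rule, $PU=U\hat p$ is equivalent to

$$\partial_\sigma c=\Big[\hbar(D_y+\sigma u_y)-\hbar k(D_x+\sigma u_x)+\tfrac12\hbar^2(D_x+\sigma u_x)^2\Big]c.\tag{9}$$

The right side is $O(\hbar)$. So (9), with $c(0)=1$, is solved order by order by integrating polynomials in $\sigma$:

$$c=1+\tfrac\hbar2(u_y-ku_x)\sigma^2+O(\hbar^2).$$

The operator $U$ is invertible, has bidegree $(0,0)$, and commutes with $y,t,k$.

Introduce the normal-ordered product and the derivations

$$f\circ g=\sum_{n\ge0}\frac{\hbar^n}{n!}\,\partial_p^nf\;\partial_y^ng,\qquad\delta_1=-\partial_k+k\partial_p,\qquad\delta_2=\partial_t-k\partial_y.$$

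Write $\{f,g\}_\circ=(f\circ g-g\circ f)/\hbar$ and $R_af=f\circ a$.

*An operator $Q$ commuting with $y,t,k,\hat p$ equals $R_{Q(1)}$.* Indeed, commuting with $y,t,k$ forces $Q=\rho(\partial_p)$. Commuting with $\hat p$ then reads $\partial_\sigma\rho=\hbar\partial_y\rho$, so $\rho(\sigma)=e^{\hbar\sigma\partial_y}\rho(0)$.

By (8), this applies to $U^{-1}\hat xU-\hbar\delta_1$ and to $U^{-1}TU-\hbar\delta_2$. Hence

$$U^{-1}\hat xU=\hbar\delta_1+R_X,\qquad U^{-1}TU=\hbar\delta_2+R_V,\tag{10}$$

where $X=U^{-1}(x)$ and $V=U^{-1}(v-\frac\hbar2u_x)$. Both $X-x$ and $V$ lie in $\mathcal A[k][[\hbar]]$, and $X,V$ have bidegrees $(-1,0)$ and $(0,3)$. Conjugating $[\hat x,T]=\hbar P$ by $U$ and applying it to $1$ gives

$$\delta_1V-\delta_2X-\{X,V\}_\circ=p.\tag{11}$$

If $X$ and $V$ were independent of $k$, this would be (4), up to ordering. We now remove their dependence on $k$.

**Removing $k$.** For invertible $g$, replacing $U$ by $UR_g$ preserves $PU=U\hat p$, and hence (10) and (11). It changes the fields by

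$$X\mapsto X+\hbar\big(\delta_1g-\{X,g\}_\circ\big)\circ g^{-1},\qquad V\mapsto V+\hbar\big(\delta_2g-\{V,g\}_\circ\big)\circ g^{-1},\tag{12}$$

where $g^{-1}$ is the $\circ$-inverse.

To first order in $\hbar$,

$$X=x+\frac\hbar2(k+x_y)\frac{x_{pp}}{x_p},\qquad V=v-\frac\hbar2\Big(u_x+(k+x_y)\frac{x_{py}}{x_p}\Big).$$

Take $g=x_p^{-1/2}$. The square root cancels in (12), so the ring and the bidegrees are unchanged. At order $\hbar$, (12) adds $(\delta_1-\{x,\cdot\})\log g$ to $X$ and $(\delta_2-\{v,\cdot\})\log g$ to $V$. This cancels both $k$-dependent terms and leaves

$$X=x+\tfrac\hbar2x_{py}+O(\hbar^2).\tag{13}$$

Now let $n\ge2$, and suppose that $X,V$ are independent of $k$ modulo $\hbar^n$. Let $k^{j+1}$, with $j\ge0$, be the highest power of $k$ at order $\hbar^n$. Call its coefficients in $X$ and $V$ respectively $\xi$ and $\eta$.

The coefficient of $\hbar^nk^{j+2}$ in (11) is $\partial_p\eta+\partial_y\xi=0$, taken at $\hbar=0$. Lemma 1 applies with $(d,w)=(n-1,\,1-n-j)$. It gives $f\in\mathcal A$ with $\xi=-\partial_pf$ and $\eta=\partial_yf$.

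Take $g=1+\hbar^{n-1}k^jf$, which has bidegree $(0,0)$. Then (12) changes nothing below order $\hbar^n$. At order $\hbar^n$ it adds $k^{j+1}\partial_pf$ to $X$ and $-k^{j+1}\partial_yf$ to $V$, together with lower powers of $k$. So the degree in $k$ drops.

Finitely many such steps remove $k$ at order $\hbar^n$. The product of all the $g$'s converges $\hbar$-adically, and in the limit $X$ and $V$ are independent of $k$.

The map $S=e^{\hbar\partial_p\partial_y/2}$ satisfies $S(f\star g)=Sf\circ Sg$. It commutes with the $\partial$'s and fixes $p$. Put $\bar X=S^{-1}X$ and $\bar V=S^{-1}V$. The coefficients of $k^1$ and $k^0$ in (11) become

$$\partial_y\bar X+\partial_p\bar V=0,\qquad\partial_t\bar X+p+\{\bar X,\bar V\}_\star=0.\tag{14}$$

By (13), $\bar X=x+O(\hbar^2)$. The order-$\hbar$ term of $\bar V$ is therefore a constant of degree one, so it vanishes.

Apply Lemma 1 to the first equation in (14), successively at orders $n=2,3,\dots$, with $(d,w)=(n-1,\,2-n)$. This gives a series $\Delta=\sum_{n\ge2}\hbar^n\Delta_n$, with $\Delta_n\in\mathcal A$, such that

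$$\bar X=x+\partial_p\Delta,\qquad \bar V=v-\partial_y\Delta.$$

The second equation in (14) now says that

$$F=px-\phi+\Delta\tag{15}$$

solves (4).

**Uniqueness.** At $\hbar=0$, the linearization of (4) about $F^L$ is

$$\mathcal L=\partial_p\partial_t-F^L_{yy}\partial_p^2+2F^L_{py}\partial_p\partial_y-F^L_{pp}\partial_y^2.$$

Linearizing (6) shows that $\mathcal L=-u_x^{-1}\ell$, where $\ell=D_y^2-D_xD_t+D_x\,u\,D_x$.

**Lemma 2.** *At $\hbar=0$, every $f\in\mathcal A$ with $\ell f=0$ belongs to $\mathbb Q[u,v]$.*

*Proof.* The order of an element is the largest $i+m$ among the symbols on which it depends. For an indeterminate $\mu$, put

$$\nabla^r_\mu=\sum_{i+m=r}(\mu^2+u)^m\Big(\frac\partial{\partial u_{i,m}}+\mu\frac\partial{\partial v_{i,m}}\Big).$$

If $g$ has order at most $r$, then

$$\nabla_\mu^{r+1}(D_xg,\ D_yg,\ D_tg)=(1,\ \mu,\ \mu^2+u)\,\nabla^r_\mu g.$$

If $g$ has order exactly $r\geq1$, then $\nabla^r_\mu g\ne0$, because the polynomials $(\mu^2+u)^m$ and $\mu(\mu^2+u)^m$ all have different degrees in $\mu$.

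Suppose $f$ has order $r\ge1$, and put $s(\kappa)=\nabla^r_\kappa f\neq0$. Let $f'$ be the linearization of $f$ with respect to $\phi$, an operator of order $r+1$. The expression $\ell f$ is a combination of derivatives of the dispersionless equation. Linearizing it gives, for some differential operator $C$,

$$[\ell,f']+D_x\,(D_xf)\,D_x=C\ell.$$

Compare terms of order $r+2\ge3$. The Poisson bracket of the principal symbols of $\ell$ and $f'$ must vanish on the cone $\xi_y^2-\xi_x\xi_t+u\xi_x^2=0$. On this cone $(\xi_x,\xi_y,\xi_t)=\xi_x(1,\kappa,\kappa^2+u)$, and the symbol of $f'$ is $\xi_x^{r+1}s(\kappa)$. Hamilton's equations give

$$\big[(u-\kappa^2)D_x+2\kappa D_y-D_t+(\kappa u_x-u_y)\partial_\kappa-(r+1)u_x\big]s=0.\tag{16}$$

Let $r'$ be the largest order of a coefficient of $s$, and apply $\nabla^{r'+1}_\mu$ to (16). If $r'\ge1$, we get $(\kappa-\mu)^2\nabla_\mu^{r'}s=0$, a contradiction. If $r'=0$, we get

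$$-(\kappa-\mu)^2\nabla_\mu^0s+(\kappa-\mu)\partial_\kappa s-(r+1)s=0.$$

Setting $\mu=\kappa$ gives $s=0$, again a contradiction. ∎

We can now state the main result.

**Theorem.**

*(a) There is exactly one series $\Delta=\sum_{n\ge1}\hbar^n\Delta_n$, with $\Delta_n\in\mathcal A$ of bidegree $(n-1,\,2-n)$, for which (15) satisfies (4) identically by virtue of the KP equation (5). It is even in $\hbar$, and*

$$\Delta=\frac{\hbar^2}{24}\left(\frac{x_{pp}x_{yy}-x_{py}^2}{x_p}-\frac{x_{pp}}{x_p^2}\right)+O(\hbar^4).\tag{17}$$

*(b) Let $\phi_0$ be a function for which $(x,y,t)\mapsto(\phi_{0,x},y,t)$ is a diffeomorphism between two domains, and let $F_0$ be its Legendre transform. Then (15) is a bijection from the solutions of (5) with leading term $\phi_0$ onto the solutions of (4) with leading term $F_0$. Its inverse is also local at each order.*

*Hence, by (3), the invariant solutions of the Moyal–Plebanski equation (2) with $\Theta_{qq}\ne0$ at $\hbar=0$ are locally the same as the KP solutions with $u_x\neq0$ at $\hbar=0$.*

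*Proof.* (a) Existence was proved above. If two such series first differ at order $\hbar^n$, the difference of their coefficients is annihilated by $\mathcal L$. By Lemma 2 it lies in $\mathbb Q[u,v]$, which has no nonzero element of bidegree $(n-1,\,2-n)$. This proves uniqueness. Equations (4) and (5) are even in $\hbar$, so uniqueness makes $\Delta$ even.

For (17), write $F_{ij}=\partial_p^i\partial_y^jF^L$ and

$$a=F_{20},\qquad H=F_{30}F_{12}-F_{21}^2,\qquad I=F_{40}F_{04}-4F_{31}F_{13}+3F_{22}^2.$$

By (1) and (6), the order-$\hbar^2$ part of (4) is

$$24\,\mathcal L\Delta_2=I+2u_{xxx}/u_x.\tag{18}$$

By Lemma 2, it suffices to check that $24\Delta_2=H/a-F_{30}/a^2$ solves (18). The rest of this calculation is at $\hbar=0$.

Put $W=\partial_t-F_{02}\partial_p+2F_{11}\partial_y$. Then $\mathcal L=W\partial_p-a\partial_y^2$, and

$$\mathcal L(fg)=f\mathcal Lg+g\mathcal Lf+\Gamma(f,g),\qquad\Gamma(f,g)=f_pWg+g_pWf-2af_yg_y.$$

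Differentiating the undeformed equation (4) gives

$$Wa=aF_{12}-1,\qquad WF_{30}=aF_{22}+2H,$$

$$WF_{21}=aF_{13}+F_{30}F_{03}-F_{21}F_{12},\qquad WF_{12}=aF_{04}+2(F_{21}F_{03}-F_{12}^2).$$

Set

$$J=F_{12}^2F_{40}-4F_{21}F_{12}F_{31}+(2F_{30}F_{12}+4F_{21}^2)F_{22}-4F_{30}F_{21}F_{13}+F_{30}^2F_{04}.$$

The four identities for $W$ and their $p$-derivatives yield

$$\mathcal La=2H,\qquad\mathcal LF_{30}=3H_p,\qquad\mathcal LH=aI+J,$$

$$\Gamma(a,a)=2aH-2F_{30},\qquad\Gamma(F_{30},a)=aH_p-F_{40}+2F_{30}H,\qquad\Gamma(H,a)=aJ-H_p.$$

Therefore

$$\mathcal L\frac Ha=I+\frac{H_p}{a^2}-\frac{2F_{30}H}{a^3},\qquad\mathcal L\frac{F_{30}}{a^2}=\frac{H_p}{a^2}-\frac{2F_{30}H}{a^3}+\frac{2F_{40}}{a^3}-\frac{6F_{30}^2}{a^4}.$$

Since $u_{xxx}/u_x=3F_{30}^2/a^4-F_{40}/a^3$, subtracting gives (18). This is also an independent check of the construction at its first nontrivial order.

(b) Formula (15) makes sense for every series $\phi=\sum\hbar^n\phi_n$, whether or not it solves (5), on reading $u_{i,m}$ and $v_{i,m}$ as derivatives of $\phi$. For $n\ge1$, the $n$-th coefficient of $F$ at corresponding points is $-\phi_n$ plus a differential expression in $\phi_0,\dots,\phi_{n-1}$. So (15) is a bijection on all series with the given leading terms, and its inverse is local.

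By (6), for every such $\phi$,

$$G(F)=-E(\phi)/u_x+\hbar\,\mathcal R(\phi),$$

where the coefficients of $\mathcal R$ are polynomial in $u_x^{-1}$ and the derivatives of $\phi$. By (a), $\mathcal R$ vanishes identically once $v_y$ and its derivatives are eliminated using (5). Hence $E=O(\hbar^m)$ implies $\mathcal R=O(\hbar^m)$.

In particular, $E=0$ implies $G=0$. Conversely, if $G=0$, then $E=O(\hbar^m)$ implies $E=O(\hbar^{m+1})$. Induction from $m=0$ gives $E=0$. ∎

For $y$-independent fields, (4) is the hodograph form of $w_t=ww_x$. Then (17) gives $u=w+\frac{\hbar^2}{24}(\log w_x)_{xx}+\dots$, the known first term of the quasi-Miura transformation [16]. The Hessian term in (17) is what the second space dimension requires.

The coefficients of $\Delta$ are rational, so real solutions go to real solutions. The bracket (1) corresponds to KP-II. Changing the sign of $\hbar^2$ gives the sine bracket and KP-I.

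**Every KP solution occurs.** Neither the formal parameter nor the condition $u_x\ne0$ excludes any holomorphic solution of the ordinary KP equation.

**Corollary.** *The germs of holomorphic solutions $\Phi$ of (5) with $\hbar=1$ embed injectively into the formal solutions of (2) of the form (3).*

*Proof.* Centre $\Phi$ at the origin. Using a scaling and one of the point symmetries of KP [19], put

$$\phi=\frac{x^2}2-\frac{xy^2}2+\frac{y^4}{24}+\hbar^2e^t\,\Phi\Big(e^t\big(x+\tfrac12y^2\big),\ \hbar e^{2t}y,\ \tfrac13\hbar^2(e^{3t}-1)\Big).$$

Substitution shows that $E(\phi)$ equals $\hbar^4e^{5t}$ times the left side of the KP equation for $\Phi$, so it vanishes. The expansion of $\phi$ in $\hbar$ converges near the origin and determines $\Phi$. Its leading term has $\phi_{0,xx}=1$. Part (b) of the Theorem now applies, with $F_0=\frac12p^2+\frac12py^2+\frac1{12}y^4$. ∎

**The higher flows.** Let $L=K+\sum_{j\ge1}u_jK^{-j}$, with $u_1=u$ and $u_2=v+\frac\hbar2u_x$. The $\hbar$-dependent KP hierarchy [20] consists of derivations $D_n$, with $D_2=D_y$ and $D_3=D_t$, for which the operators $T_n=\hbar D_n+\frac1n(L^n)_+$ commute.

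Enlarge $\mathcal A$ to the ring generated by $u_x^{-1}$ and the $x$-derivatives of the $u_j$, giving $u_j$ bidegree $(0,j+1)$. For $n\ge4$, put $\partial_n=D_n-(D_nu)\partial_p$.

The operator $T_n$ commutes with $y,t,k,\hat x,P,T$. With the final $U$, the argument for (10) gives $U^{-1}T_nU=\hbar\partial_n+R_{SB_n}$ for some $B_n$ of bidegree $(0,n)$. Commutation with $\hat x$ and $T$ then reads

$$\partial_n\bar X=\delta_1B_n-\{\bar X,B_n\}_\star,\qquad\partial_n\bar V=\delta_2B_n-\{\bar V,B_n\}_\star.\tag{19}$$

Suppose $B_n$ contained a term $\hbar^mk^jb$ with $j>n$. Choose $m$ minimal and then $j$ maximal. The first equation in (19) gives $\partial_pb=0$. But $b$ has weight $n-j-m<0$, so $b=0$. Thus $B_n$ is a polynomial of degree $n$ in $k$, to all orders in $\hbar$.

With $k=\lambda+z$ and $p=q-z^2$, the two operators acting on $B_n$ in (19) are

$$\lambda\partial_q-\partial_z-\{\Theta_q,\cdot\}_\star,\qquad\partial_t-\lambda\partial_y+\{\Theta_y,\cdot\}_\star.$$

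These form the Lax pair of (2). So every higher KP flow becomes a flow of the reduced heavenly equation with a Lax operator polynomial in $\lambda$.

To conclude, the dispersion of the KP equation and the Moyal deformation of self-dual gravity are the same deformation, written in variables related by (15). This gives an exact form of the Plebanski–KP correspondence sought in [6]. It is also a space-time counterpart, at the level of field equations, of the reduction anticipated in [14]. The summability of $\Delta$, and the Toda version of the problem raised in [15], are not settled here.
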